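\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm,natbib,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pto}{\overset{p}{\rightarrow}}
\newcommand{\dto}{\overset{d}{\rightarrow}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{A Short Proof of the Limit Theory for Inference\\
under Covariate-Adaptive Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When treatments are assigned so as to balance covariates, a regression that
omits some of those covariates need not have its classical sampling
distribution. Ma, Qin, Li and Hu determined the limits of the least squares
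estimator and its test statistics under two general balance assumptions. This
article gives a short proof of their results in full generality. One identity
confines the effect of the randomization to a single scalar sum, and one
inequality, valid for every design, gives the limit of that sum. The proof uses
no conditional or functional central limit theorem, no separate argument for
asymptotic independence, and no partitioned regression. It also yields a
necessary and sufficient condition for the treatment test statistic to
converge.

\textbf{Keywords:} Characteristic function; Covariate balance; Least squares;
Omitted covariates.
\end{abstract}

\section{Introduction}\label{sec:intro}

A comparison of two treatments is most convincing when the two groups resemble
each other at baseline. Covariate-adaptive randomization (CAR) brings this about
by letting the assignments depend on the covariates. Examples include
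minimization \citep{Pocock1975}, optimum biased coins \citep{Atkinson1982} and
rerandomization \citep{Morgan2012}. The observations are then dependent, and the
usual justification of regression tests no longer applies.

The theory was first developed for designs based on discrete covariates.
\citet{Shao2010} showed that a stratified design can make the two-sample
$t$-test conservative. \citet{Ma2015} treated linear models under designs with
tight overall and marginal imbalances, and \citet{Bugni2018} allowed
asymptotically normal imbalances within strata. The general result for linear
models is due to \citet{Ma2020}. It covers continuous covariates and non-normal
imbalances, and it expresses the limit of the test statistic as a normal
variable plus an independent imbalance term. Results of this kind are commonly
proved by decomposing the estimator, establishing a conditional or functional
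limit theorem for one part, and joining that limit to the limit of the rest.
However, the theorem of \citet{Ma2020} can be reached directly.

This article makes three contributions. First, the design matrix is written as a
matrix with independent, identically distributed (i.i.d.) rows plus a matrix of
rank one, whose direction is the treatment contrast. This one identity handles
the estimator, its standard error and the covariate tests. Second, the only
remaining sum that depends on the design is handled by the product inequality
from the textbook proof of the central limit theorem
\citep[Section 3.4]{Durrett2019}. The resulting bound is the same for all $2^n$
assignments, so their dependence never has to be studied. Third, the argument
can be reversed, which shows exactly how much balance of the omitted covariates
is needed.

Section \ref{sec:frame} fixes the model, and Section \ref{sec:prop} states the
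results of \citet{Ma2020}. The converse appears in Section \ref{sec:ext}.
Section \ref{sec:comp} compares the proof with earlier arguments, and Section
\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{General Framework}\label{sec:frame}

Unit $i=1,\dots,n$ has covariates $\bm{x}_i=(x_{i,1},\dots,x_{i,p+q})^t$ and
receives treatment 1 or 2 according as $T_i=1$ or $T_i=0$. Its outcome is
\[
Y_i=\mu_1T_i+\mu_2(1-T_i)+\sum_{j=1}^{p+q}\beta_jx_{i,j}+\epsilon_i .
\]
The $\bm{x}_i$ are i.i.d.\ copies of $(X_1,\dots,X_{p+q})^t$, whose coordinates
are independent with mean zero and finite variance. The $\epsilon_i$ are
i.i.d.\ with mean zero and finite variance $\sigma_\epsilon^2$. Let $\mathbf{X}$
be the matrix with rows $\bm{x}_i^t$, and let $\bm{Y}$, $\bm{T}$ and
$\bm{\epsilon}$ be the vectors of outcomes, assignments and errors.

A CAR procedure sees only the covariates and its own random numbers, so
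\begin{equation}\label{eq:car}
\bm{\epsilon}\text{ is independent of }(\mathbf{X},\bm{T}).
\end{equation}
\citet{Ma2020} express this property in words after their Theorem 3.3. The
procedure need not be sequential, and it may change with $n$.

The working model keeps the first $p$ covariates and drops the last $q$, where
either number may be zero. The subscripts ``in'' and ``ex'' refer to these two
groups. Put
\[
\mathbf{G}=[\bm{T};\bm{1}_n-\bm{T};\mathbf{X}_{\inc}],\qquad
\bm{\theta}=(\mu_1,\mu_2,\bm{\beta}_{\inc}^t)^t,\qquad
\bm{u}=\mathbf{X}_{\ex}\bm{\beta}_{\ex}+\bm{\epsilon},
\]
so that $\bm{Y}=\mathbf{G}\bm{\theta}+\bm{u}$. Further put
\[
\mathbf{V}=\diag\bigl(\tfrac12,\tfrac12,\Var(X_1),\dots,\Var(X_p)\bigr),\qquad
\sigma_w^2=\E u_1^2=\sigma_\epsilon^2+\sum_{j=p+1}^{p+q}\beta_j^2\Var(X_j).
\]
The statements below involve $\mathbf{V}^{-1}$ and $1/\sigma_w$, so both are
taken to exist. The least squares estimates are
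\[
\hat{\bm{\theta}}=(\hat\mu_1,\hat\mu_2,\hat{\bm{\beta}}_{\inc}^t)^t
=(\mathbf{G}^t\mathbf{G})^{-1}\mathbf{G}^t\bm{Y},\qquad
\hat\sigma_w^2=\frac{\|\bm{Y}-\mathbf{G}\hat{\bm{\theta}}\|^2}{n-p-2}.
\]

With $\bm{L}=(1,-1,0,\dots,0)^t$, the hypothesis $\mu_1=\mu_2$ is tested by
\[
S=\frac{\bm{L}^t\hat{\bm{\theta}}}
{\sqrt{\hat\sigma_w^2\,\bm{L}^t(\mathbf{G}^t\mathbf{G})^{-1}\bm{L}}}.
\]
For an $m\times(p+2)$ matrix $\mathbf{C}$ of rank $m$ whose first two columns
vanish, the hypothesis $\mathbf{C}\bm{\theta}=\bm{c}_0$ is tested by
\[
S^*=\frac{(\mathbf{C}\hat{\bm{\theta}}-\bm{c}_0)^t
[\mathbf{C}(\mathbf{G}^t\mathbf{G})^{-1}\mathbf{C}^t]^{-1}
(\mathbf{C}\hat{\bm{\theta}}-\bm{c}_0)}{m\hat\sigma_w^2}.
\]
To cover local alternatives, $\bm{\theta}$ may depend on $n$, while
$\bm{\beta}_{\ex}$ and the laws of $\bm{x}_i$ and $\epsilon_i$ are fixed. Saying
that a statistic converges includes saying that it is well defined with
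probability tending to one.

\section{General Properties}\label{sec:prop}

The assumptions and the five numbered results of this section are those of
\citet{Ma2020}, with their numbering. Write $s_i=2T_i-1\in\{-1,1\}$ and
$\bm{s}=(s_1,\dots,s_n)^t$.

\begin{assumption}\label{as:1}
$n^{-1}\sum_{i=1}^n s_i\pto0$.
\end{assumption}

\begin{assumption}\label{as:2}
$n^{-1/2}\sum_{i=1}^n s_i\bm{x}_i\dto\bm{\xi}$ for some centered random vector
$\bm{\xi}=(\bm{\xi}_{\inc}^t,\bm{\xi}_{\ex}^t)^t$.
\end{assumption}

The main result has two parts: Theorem \ref{thm:est} for the estimator and
Theorem \ref{thm:test} for the test.

\begin{theorem}\label{thm:est}
If Assumptions \ref{as:1} and \ref{as:2} hold, then
$\hat{\bm{\theta}}-\bm{\theta}\pto\bm{0}$ and
\[
\sqrt n(\hat{\bm{\theta}}-\bm{\theta})
=n^{-1/2}\mathbf{V}^{-1}\mathbf{G}^t\bm{u}+o_P(1).
\]
\end{theorem}

To see where the design enters, let $\mathbf{H}$ be the matrix with rows
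$\bm{h}_i^t=(\frac12,\frac12,x_{i,1},\dots,x_{i,p})$. It is the design matrix
that would result if every unit received half of each treatment. Since
$T_i=(1+s_i)/2$,
\begin{equation}\label{eq:key}
\mathbf{G}=\mathbf{H}+\tfrac12\bm{s}\bm{L}^t .
\end{equation}
Define
\[
\bm{R}_n=n^{-1/2}\mathbf{H}^t\bm{u},\qquad
W_n=n^{-1/2}\bm{s}^t\bm{u},\qquad
B_n=n^{-1/2}\bm{s}^t\mathbf{X}_{\ex}\bm{\beta}_{\ex}.
\]
Because $\mathbf{V}^{-1}\bm{L}=2\bm{L}$, the expansion in Theorem \ref{thm:est}
is the same as
\begin{equation}\label{eq:rep}
\sqrt n(\hat{\bm{\theta}}-\bm{\theta})
=\mathbf{V}^{-1}\bm{R}_n+W_n\bm{L}+o_P(1).
\end{equation}
The first term does not involve the assignments, and the treatment contrast sees
only the second. In what follows $Z$ is standard normal and independent of
$\bm{\xi}$, $\lambda_1=\sigma_\epsilon/\sigma_w$ and $\lambda_2=1/\sigma_w$.

\begin{corollary}\label{cor:mu}
If Assumptions \ref{as:1} and \ref{as:2} hold, then
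\[
\sqrt n\,[(\hat\mu_1-\hat\mu_2)-(\mu_1-\mu_2)]
\dto2\sigma_\epsilon Z+2\bm{\beta}_{\ex}^t\bm{\xi}_{\ex}.
\]
\end{corollary}

\begin{theorem}\label{thm:test}
If Assumptions \ref{as:1} and \ref{as:2} hold and $\mu_1-\mu_2=\delta/\sqrt n$
for a fixed real $\delta$, then
\[
S\dto\lambda_1Z+\lambda_2\bm{\beta}_{\ex}^t\bm{\xi}_{\ex}+\lambda_2\delta/2 .
\]
\end{theorem}

The case $\delta=0$ is the null hypothesis, and $\delta\ne0$ gives the local
alternatives. Under complete randomization
$\bm{\beta}_{\ex}^t\bm{\xi}_{\ex}\sim N(0,\sigma_w^2-\sigma_\epsilon^2)$, and the
null limit is $N(0,1)$. If $\sum_is_i\bm{x}_i$ is bounded in probability, then
$\bm{\xi}=\bm{0}$ and the null limit narrows to $N(0,\lambda_1^2)$.

The covariate effects see only the first term of \eqref{eq:rep}, so their limits
are the classical ones.

\begin{corollary}\label{cor:beta}
If Assumptions \ref{as:1} and \ref{as:2} hold, then
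$\sqrt n(\hat{\bm{\beta}}_{\inc}-\bm{\beta}_{\inc})\dto
N(\bm{0},\sigma_w^2\tilde{\mathbf{V}}^{-1})$ with
$\tilde{\mathbf{V}}=\diag(\Var(X_1),\dots,\Var(X_p))$.
\end{corollary}

\begin{theorem}\label{thm:beta}
If Assumptions \ref{as:1} and \ref{as:2} hold and
$\mathbf{C}\bm{\theta}=\bm{c}_0+\bm{\Delta}/\sqrt n$ for a fixed $\bm{\Delta}$,
then $S^*\dto\chi_m^2(\phi)/m$, with noncentrality
$\phi=\bm{\Delta}^t[\mathbf{C}\mathbf{V}^{-1}\mathbf{C}^t]^{-1}
\bm{\Delta}/\sigma_w^2$. In particular, the null limit is $\chi^2_m/m$.
\end{theorem}

\section{Extension to Weaker Balance Conditions}\label{sec:ext}

Assumption \ref{as:2} asks for the joint convergence of $p+q$ imbalances. The
proof uses only that the included covariates have imbalance $o_P(n)$ and that
the scalar $B_n$ converges. The latter condition cannot be weakened.

\begin{theorem}\label{thm:iff}
Suppose that Assumption \ref{as:1} holds, that
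$n^{-1}\mathbf{X}_{\inc}^t\bm{s}\pto\bm{0}$, and that
$\mu_1-\mu_2=\delta/\sqrt n$. Then $S$ converges in distribution if and only if
$B_n$ does. If $B_n\dto B$, then
$S\dto\lambda_1Z+\lambda_2B+\lambda_2\delta/2$, with $Z$ independent of $B$.
When $\delta=0$, the limit of $S$ is $N(0,1)$ if and only if
$B\sim N(0,\sigma_w^2-\sigma_\epsilon^2)$.
\end{theorem}

Among such designs, $S$ therefore has its classical null limit exactly when
$B_n$ has the same limit as under complete randomization.

\section{Comparison with Existing Arguments}\label{sec:comp}

The probabilistic difficulty is that $W_n$ is the sum of two dependent terms,
$B_n$ and $n^{-1/2}\bm{s}^t\bm{\epsilon}$. Two treatments of such sums are
common in the CAR literature. One conditions on the design, verifies Lindeberg's
condition, and combines the conditional limit with the limit of the other term
\citep[e.g.,][]{Ye2022}. The other rearranges the units by stratum and
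treatment, and uses the convergence of partial sum processes to remove the
randomness of the group sizes \citep{Bugni2018,ZhangMa2023}. Here the inequality
\eqref{eq:cf} replaces either route. It holds at every sample size, needs no
balance assumption, and deals with the sum without forming a joint limit. Its
Gaussian factor can also be divided out, which gives Theorem \ref{thm:iff}.

For the algebra, one can partition the regressors into treatment indicators and
covariates and bound the resulting remainders \citep{Zhao2026}, or partial out
the covariates by the Frisch--Waugh--Lovell theorem \citep[see][]{Ding2021}.
With \eqref{eq:key} neither is needed. No sum is analyzed within a treatment
group, and the only inverse to be evaluated is that of the diagonal matrix
$\mathbf{V}$.

Several ingredients are borrowed. The plan of linearizing $\hat{\bm{\theta}}$
around $\mathbf{V}$ and then studentizing is that of \citet{Ma2020}.
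Conditioning on the assignments and covariates is standard in this subject
\citep{Shao2010,Ma2015}, and conditional characteristic functions are a
classical tool. Writing group sums through totals and imbalances, which is
\eqref{eq:key} read entry by entry, appears for example in \citet{Zhang2019}.
That paper also uses the $o_P(n)$ balance condition, for normal errors and no
omitted covariates.

The comparison has two limits. Several of the papers above allow more general
outcome models, for which their heavier tools do additional work. Also, the
supplement containing the original proofs of \citet{Ma2020} was not available to
me, so I have not compared the two proofs line by line.

\section{Conclusion}\label{sec:conc}

The general theory of \citet{Ma2020} rests on two facts. The assignments change
the design matrix only in the direction of the treatment contrast. Changing the
sign of an error conjugates its characteristic function, which leaves its
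distance from a centered Gaussian characteristic function unchanged. Second
moments suffice throughout, and $\E\bm{\xi}=\bm{0}$ is never used. To apply the
theory to a particular procedure, one must still establish its balance
properties, but the only limit distribution required is that of $B_n$.

\appendix
\section{Appendix: Proofs of the Main Theorems}

The proofs use the law of large numbers, Slutsky's theorem, the continuous
mapping theorem, and two facts about characteristic functions
\citep[Section 3.3]{Durrett2019}. A centered variable with variance $\sigma^2$
has characteristic function $1-\sigma^2r^2/2+o(r^2)$ as $r\to0$. By L\'evy's
continuity theorem, random variables converge in distribution if and only if
their characteristic functions converge pointwise to a function continuous at
zero, which is then the characteristic function of the limit. The
i.i.d.\ central limit theorem is used only for the covariate effects.

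\begin{proof}[Proof of Theorem \ref{thm:est}, Corollary \ref{cor:mu} and
Theorem \ref{thm:test}]
\emph{Step 1: the limit of $W_n$.}
Fix $r\in\mathbb{R}$, and put $a_n=\E e^{\ii r\epsilon_1/\sqrt n}$ and
$b_n=e^{-\sigma_\epsilon^2r^2/(2n)}$. Both equal
$1-\sigma_\epsilon^2r^2/(2n)+o(1/n)$. Since
$W_n=B_n+n^{-1/2}\sum_is_i\epsilon_i$, property \eqref{eq:car} gives, with
$n_1=\sum_iT_i$,
\[
\E[e^{\ii rW_n}\mid\mathbf{X},\bm{T}]
=e^{\ii rB_n}\,a_n^{n_1}\,\bar a_n^{\,n-n_1}.
\]
Replace the last $n$ factors by $b_n$, one at a time. All factors have modulus
at most one, and $|\bar a_n-b_n|=|a_n-b_n|$ because $b_n$ is real. Each
replacement therefore changes the product by at most $|a_n-b_n|$. Taking
expectations,
\begin{equation}\label{eq:cf}
\bigl|\E e^{\ii rW_n}-e^{-\sigma_\epsilon^2r^2/2}\,\E e^{\ii rB_n}\bigr|
\le n|a_n-b_n|\to0 .
\end{equation}
Assumption \ref{as:2} gives $B_n\dto\bm{\beta}_{\ex}^t\bm{\xi}_{\ex}$, so by the
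continuity theorem
\begin{equation}\label{eq:W}
W_n\dto\sigma_\epsilon Z+\bm{\beta}_{\ex}^t\bm{\xi}_{\ex}.
\end{equation}

\emph{Step 2: least squares.}
The pairs $(\bm{h}_i,u_i)$ are i.i.d., $u_i$ is centered and independent of
$\bm{h}_i$, and $\E\bm{h}_i\bm{h}_i^t=\mathbf{V}-\bm{L}\bm{L}^t/4$. Hence
$\bm{R}_n$ has mean zero and covariance
$\sigma_w^2(\mathbf{V}-\bm{L}\bm{L}^t/4)$ for every $n$, and so
$\bm{R}_n=O_P(1)$. The two assumptions give $\mathbf{H}^t\bm{s}/n\pto\bm{0}$.
By \eqref{eq:key}, $\bm{s}^t\bm{s}=n$, the law of large numbers and
\eqref{eq:W},
\begin{align}
\mathbf{M}_n&:=\frac{\mathbf{G}^t\mathbf{G}}{n}
=\frac{\mathbf{H}^t\mathbf{H}}{n}+\frac{\bm{L}\bm{L}^t}{4}
+\frac{\mathbf{H}^t\bm{s}\bm{L}^t+\bm{L}\bm{s}^t\mathbf{H}}{2n}
\pto\mathbf{V},\label{eq:M}\\
\bm{U}_n&:=\frac{\mathbf{G}^t\bm{u}}{\sqrt n}
=\bm{R}_n+\tfrac12W_n\bm{L}=O_P(1).\notag
\end{align}
Thus $\mathbf{M}_n$ is invertible with probability tending to one. On that event
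the normal equations and Pythagoras' theorem give
\[
\sqrt n(\hat{\bm{\theta}}-\bm{\theta})=\mathbf{M}_n^{-1}\bm{U}_n
=\mathbf{V}^{-1}\bm{U}_n+o_P(1),\qquad
\hat\sigma_w^2=\frac{\|\bm{u}\|^2-\bm{U}_n^t\mathbf{M}_n^{-1}\bm{U}_n}{n-p-2}
\pto\sigma_w^2 .
\]
The first relation proves Theorem \ref{thm:est}. Since
$\mathbf{V}^{-1}\bm{L}=2\bm{L}$ and $\mathbf{G}\bm{L}=\bm{s}$, we have
$\bm{L}^t\mathbf{V}^{-1}\bm{U}_n=2W_n$ and $\bm{L}^t\mathbf{V}^{-1}\bm{L}=4$.
Therefore $\sqrt n\,\bm{L}^t(\hat{\bm{\theta}}-\bm{\theta})=2W_n+o_P(1)$, and
when $\mu_1-\mu_2=\delta/\sqrt n$,
\begin{equation}\label{eq:S}
S=\frac{\delta+\bm{L}^t\mathbf{M}_n^{-1}\bm{U}_n}
{\hat\sigma_w\sqrt{\bm{L}^t\mathbf{M}_n^{-1}\bm{L}}}
=\frac{\delta+2W_n}{2\sigma_w}+o_P(1).
\end{equation}
Corollary \ref{cor:mu} and Theorem \ref{thm:test} now follow from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:beta} and Theorem \ref{thm:beta}]
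The i.i.d.\ central limit theorem gives
$\bm{R}_n\dto N(\bm{0},\sigma_w^2(\mathbf{V}-\bm{L}\bm{L}^t/4))$. Since
$\mathbf{C}\bm{L}=\bm{0}$ and $\mathbf{C}\mathbf{V}^{-1}\bm{L}=\bm{0}$, it
follows from \eqref{eq:rep} that
\[
\sqrt n\,\mathbf{C}(\hat{\bm{\theta}}-\bm{\theta})
=\mathbf{C}\mathbf{V}^{-1}\bm{R}_n+o_P(1)\dto N(\bm{0},\bm{\Omega}),\qquad
\bm{\Omega}=\sigma_w^2\mathbf{C}\mathbf{V}^{-1}\mathbf{C}^t .
\]
The choice $\mathbf{C}=[\bm{0};\bm{0};\mathbf{I}_p]$ gives the corollary. For
the theorem, $\sqrt n(\mathbf{C}\hat{\bm{\theta}}-\bm{c}_0)\dto\bm{N}\sim
N(\bm{\Delta},\bm{\Omega})$, and
$\hat\sigma_w^2\mathbf{C}\mathbf{M}_n^{-1}\mathbf{C}^t\pto\bm{\Omega}$, which is
positive definite. Hence
$mS^*\dto\bm{N}^t\bm{\Omega}^{-1}\bm{N}\sim
\chi_m^2(\bm{\Delta}^t\bm{\Omega}^{-1}\bm{\Delta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The hypotheses give $\mathbf{H}^t\bm{s}/n\pto\bm{0}$, so \eqref{eq:M} holds.
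Both \eqref{eq:cf} and $\bm{R}_n=O_P(1)$ hold for every design. Step 2 therefore
yields \eqref{eq:S} whenever $W_n=O_P(1)$. If $B_n\dto B$, then \eqref{eq:cf}
gives $W_n\dto\sigma_\epsilon Z+B$, and \eqref{eq:S} gives the stated limit.

Conversely, suppose that $S\dto S_\infty$, and put
$\ell_n=\bm{L}^t\mathbf{M}_n^{-1}\bm{L}\pto4$. The first equality in
\eqref{eq:S} is exact whenever $S$ is defined, and it rearranges to
\[
\tfrac12\ell_nW_n
=\hat\sigma_w\sqrt{\ell_n}\,S-\delta-\bm{L}^t\mathbf{M}_n^{-1}\bm{R}_n .
\]
The right side is $O_P(1)$, because $\hat\sigma_w^2\le\|\bm{u}\|^2/(n-p-2)$.
Thus $W_n=O_P(1)$, and \eqref{eq:S} gives $W_n\dto\sigma_wS_\infty-\delta/2$.
By \eqref{eq:cf},
\[
\E e^{\ii rB_n}\to
e^{\sigma_\epsilon^2r^2/2}\,\E e^{\ii r(\sigma_wS_\infty-\delta/2)} .
\]
This limit is continuous in $r$, so $B_n$ converges in distribution. When
$\delta=0$, the limit equals $e^{-(\sigma_w^2-\sigma_\epsilon^2)r^2/2}$ for all
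$r$ if and only if $S_\infty\sim N(0,1)$.
\end{proof}

\end{document}
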